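\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\caW}{\mathcal{W}}

\title{A short proof of the splitting of Waring loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlini, Catalisano and Oneto proved that, for certain sums of forms in disjoint sets of variables, every minimal Waring decomposition splits into decompositions of the summands. We give one short proof of both of their splitting theorems. It obtains the additivity of the rank along the way, and it applies to all sums of $1$-computable forms of degree at least three, including all sums of pairwise coprime monomials.
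\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_0,\ldots,x_n]$ and let $F\in S_d$ be a nonzero form of degree $d$. The \emph{Waring rank} $\rk(F)$ is the least $r$ for which
\[F=L_1^d+\ldots+L_r^d\]
with $L_1,\ldots,L_r\in S_1$. An expression with $r=\rk(F)$ is a \emph{minimal Waring decomposition}. The points $[L_i]\in\PP(S_1)$ arising from all such expressions make up the \emph{Waring locus} $\caW_F$.

Suppose that $F=F_1+\ldots+F_s$, where the $F_i$ use disjoint sets of variables. The symmetric version of Strassen's conjecture predicts that $\rk(F)=\sum\rk(F_i)$. Carlini, Catalisano and Oneto \cite[Conjectures 2 and 3]{CCO} proposed a stronger statement for $d\geq3$: every minimal decomposition of $F$ is a sum of minimal decompositions of the $F_i$, or equivalently $\caW_F=\bigcup\caW_{F_i}$. They established it in a number of cases, all of which are contained in the following theorem.

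\begin{theorem}\label{main}
Let $F=F_1+\ldots+F_s$ be a sum of nonzero forms of degree $d\geq3$ in disjoint sets of variables. Assume that each $F_i$, in its own variables, is of one of these types:
\begin{enumerate}
\item a monomial;
\item a binary form;
\item $x_0^a(x_1^b+\ldots+x_n^b)$, where $n\geq2$ and $a+1\geq b\geq2$;
\item $x_0^a(x_0^b+x_1^b+\ldots+x_n^b)$, where $n\geq2$ and $a+1\geq b\geq2$;
\item $x_0^aG(x_1,\ldots,x_n)$, where $a\geq1$ and the apolar ideal of $G$ is a complete intersection of $n$ forms of degree at least $a+1$.
\end{enumerate}
Then $\rk(F)=\sum\rk(F_i)$, and the minimal Waring decompositions of $F$ are exactly the sums of minimal Waring decompositions of the $F_i$. In particular, $\caW_F=\bigcup\caW_{F_i}$.
\end{theorem}

In \cite[Theorem 4.6]{CCO} the monomials have all exponents at least two, the binary forms are not of maximal rank, and $a\geq2$ in (5). The proof there finds a derivative of each $F_i$ having the same rank, and it invokes the additivity theorem \cite[Theorem 6.1]{CCCGW} twice. The sum of two monomials, one of which has an exponent equal to one, is \cite[Theorem 5.1]{CCO}. It requires a separate and much longer argument, with four lemmas and several case distinctions. Sums of arbitrary monomials are left open in \cite[Section 5.1]{CCO}. Teitler \cite{T} proved the splitting under a different hypothesis, namely that all the $F_i$ attain the catalecticant bound in a common degree at least two. This hypothesis fails already for $x_0x_1^2$.

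Our proof treats all summands alike and has two steps. The first is a dimension count for a single linear map. It is a compact version of the counts in \cite{CCG} and \cite{CCCGW}, and it gives the additivity of the rank. As in \cite[Proposition 3.6]{CCCGW} and \cite[Lemma 5.5]{CCO}, we then exploit the fact that the count is an equality. The second step is the new one. The equality shows that certain ratios $t_i/t$ of linear forms, viewed as functions on the points of the decomposition, multiply linear forms into linear forms. The resulting operators preserve each set of variables, and the splitting follows in a few lines. These operators belong to Harrison's center of $F$, and the reason why they preserve the sets of variables is due to him \cite{H}.

Besides the Apolarity Lemma, we use only classical facts: the theorems of Bertini and B\'ezout, basic properties of complete intersections, and Sylvester's description of the apolar ideal of a binary form. No result of \cite{CCO}, \cite{CCCGW} or \cite{CCG} is assumed.

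In Section \ref{basics}, we recall apolarity and the notion of $1$-computable form.

In Section \ref{families}, we check that the forms in Theorem \ref{main} are $1$-computable.

In Section \ref{strassen}, we prove the splitting for every sum of $1$-computable forms.

In Section \ref{more}, we record an extension and a question.

\section{Basics}\label{basics}

The ring $T=\CC[X_0,\ldots,X_n]$ acts on $S$ by $X_i\circ F=\partial F/\partial x_i$. The \emph{apolar ideal} of $F$ is $F^\perp=\{g\in T: g\circ F=0\}$. We regard $T$ as the coordinate ring of $\PP(S_1)$. All dimensions of rings below are dimensions as vector spaces over $\CC$.

\begin{lemma}[{\sc Apolarity Lemma}, {\cite[Lemma 1.15]{IK}}]
Let $F\in S_d$ and let $\XX=\{[L_1],\ldots,[L_r]\}\subset\PP(S_1)$. Then $F\in\langle L_1^d,\ldots,L_r^d\rangle$ if and only if $I_\XX\subset F^\perp$.
\end{lemma}

Such a set $\XX$ is \emph{apolar} to $F$, and it is \emph{minimal} if $|\XX|=\rk(F)$.

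If $t\in T_1$ vanishes at no point of a finite set $\YY$, then $t$ is a nonzerodivisor modulo $I_\YY$. Summing the first differences of the Hilbert function of $\YY$ gives
\begin{equation}\label{points}
\dim T/(I_\YY+(t))=|\YY|.
\end{equation}

For a subspace $V\subset T_1$ we write $F^\perp:V=\{g\in T: gV\subset F^\perp\}$.

\begin{definition}\label{computable}
A nonzero form $F$ is \emph{$1$-computable} if there is a subspace $V\subset T_1$ such that, for general $t\in V$,
\[\dim T/\big((F^\perp:V)+(t)\big)\geq\rk(F).\]
\end{definition}

This notion comes from \cite[Definition 3.5]{CCCGW}, where equality is required. The two versions agree, as the count \eqref{count} below shows for $s=1$.

\begin{remark}\label{essential}
Let $W\subset S_1$ be a subspace with $F\in\CC[W]$. Every linear form $L$ in a minimal decomposition of $F$ lies in $W$: otherwise a projection $S_1\to W$ killing $L$ would fix $F$ and shorten the decomposition. Moreover, the linear operators annihilating $W$ lie in $F^\perp$, so the quotient in Definition \ref{computable} is the same whether we work in $S$ or in $\CC[W]$. Thus we may discard redundant variables and assume $(F^\perp)_1=0$, without affecting minimal decompositions or $1$-computability.
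\end{remark}

\section{Families of $1$-computable forms}\label{families}

The results of this section concern one form at a time and are known; see \cite[Section 4]{CCCGW} and \cite[Sections 3 and 4]{BCMS}. We include short proofs, along the same lines, to keep the paper self-contained.

\subsection{Monomials and the forms $x_0^aG$}

\begin{lemma}\label{ci}
Let $F^\perp=(g_0,\ldots,g_n)$, where the $g_k$ are forms and $g_0=t^2h$ with $t\in T_1$. Then $F$ is $1$-computable if either
\begin{enumerate}[(a)]
\item $g_1,\ldots,g_n$ define a reduced scheme, or
\item $\deg g_0\leq\deg g_1\leq\ldots\leq\deg g_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T/F^\perp$ is artinian, the $g_k$ form a regular sequence.

(a) The ideal $I=(g_1,\ldots,g_n)$ is the ideal of a finite set $\YY$ apolar to $F$, and $t$ vanishes at no point of $\YY$. If $tg\in F^\perp=I+(t^2h)$, then cancelling $t$ modulo $I$ gives $g\in I+(t)$. Hence $(F^\perp:t)+(t)=I+(t)$. By \eqref{points} this ideal has colength $|\YY|\geq\rk(F)$, so we may take $V=\langle t\rangle$.

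(b) For $k=n,\ldots,1$ in turn, replace $g_k$ by a general form of the same degree in $(g_0,\ldots,g_k)$. This does not change the ideal. The linear system in question has base locus $\{g_0=\ldots=g_k=0\}$, which is disjoint from $\{g_{k+1}=\ldots=g_n=0\}$. By Bertini's theorem and induction, $g_k,\ldots,g_n$ define a smooth scheme. At the end we are in case (a).
\end{proof}

\begin{proposition}\label{monomials}
The forms of types (1) and (5) are $1$-computable.
\end{proposition}

\begin{proof}
If $1\leq d_0\leq\ldots\leq d_n$, then $(x_0^{d_0}\cdots x_n^{d_n})^\perp=(X_0^{d_0+1},\ldots,X_n^{d_n+1})$. Expanding an operator in powers of $X_0$ shows that $(x_0^aG)^\perp$ is generated by $X_0^{a+1}$ and by $G^\perp\subset\CC[X_1,\ldots,X_n]$. In both cases Lemma \ref{ci}(b) applies with $t=X_0$.
\end{proof}

\subsection{Binary forms}

\begin{proposition}\label{binary}
Every nonzero binary form $F$ of degree $d\geq3$ is $1$-computable.
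\end{proposition}

\begin{proof}
By Sylvester's theorem \cite[Section 1.3]{IK}, $F^\perp=(f,g)$ for coprime forms of degrees $p\leq q$ with $p+q=d+2$. If $f$ has a repeated factor, Lemma \ref{ci}(b) applies. We can arrange this when $p=q$, because the pencil $\langle f,g\rangle$ meets the discriminant hypersurface.

Suppose then that $f$ is square free and $p<q$. Choose $t\in T_1$, nonzero and not dividing $f$. Multiplication by $f$ is an injection from $(T/(t^2))_{q-p}$ to $(T/(t^2))_q$, and both spaces have dimension two. After subtracting a multiple of $f$, we may therefore assume that $t^2$ divides $g$. Now apply Lemma \ref{ci}(a) with $g_0=g$ and $g_1=f$.
\end{proof}

\subsection{The forms $x_0^a(cx_0^b+x_1^b+\ldots+x_n^b)$}

\begin{proposition}\label{reducible}
If $c\in\CC$, $n\geq2$ and $a+1\geq b\geq2$, then $F=x_0^a(cx_0^b+x_1^b+\ldots+x_n^b)$ is $1$-computable.
\end{proposition}

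\begin{proof}
Let $V=\langle X_1,\ldots,X_n\rangle$. The monomial ideal $F^\perp:V=\bigcap_{i\geq1}(x_0^ax_i^{b-1})^\perp$ is contained in $(X_0^{a+1})+(V)^2$. So $(F^\perp:V)+(t)$ has colength at least $(a+1)n$ for every $t\in V$.

Write $F$ as the sum of the $n$ binary forms $B_i=x_0^ax_i^b+c_ix_0^{a+b}$, with all $c_i\neq0$. It suffices to show that $\rk(B_i)\leq a+1$, and for this to find a square free binary form of degree $a+1$ annihilating $B_i$. The form
\[g=X_0^{a+1}-c_i\tbinom{a+b}{b}X_0^{a+1-b}X_i^b\]
annihilates $B_i$, and it is square free if $a+1=b$. If $a\geq b$, then $g-\lambda X_i^{a+1}$ also annihilates $B_i$, and it is square free unless $\lambda$ is a critical value of $g(X_0,1)$.
\end{proof}

\section{Strassen's conjecture}\label{strassen}

Let the variables of $S$ be divided into $s$ blocks. Denote by $S^{[i]}\subset S$ and $T^{[i]}\subset T$ the polynomial rings of the $i$-th block, and set $U_i=T^{[i]}_1$, so that $T_1=U_1\oplus\ldots\oplus U_s$. Let
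\[F=F_1+\ldots+F_s,\qquad F_i\in S^{[i]}_d,\qquad d\geq3,\]
where each $F_i$ is $1$-computable by means of a subspace $V_i\subset U_i$. Note that $U_iU_j\subset F^\perp$ for $i\neq j$. By Remark \ref{essential} we assume that no nonzero element of $U_i$ annihilates $F_i$. Then $(F^\perp)_1=0$, because nonzero forms of positive degree in different blocks are linearly independent.

Fix a minimal set $\XX$ apolar to $F$. Choose general elements $t_i\in V_i$ and put
\[t=t_1+\ldots+t_s,\qquad J_i=(F_i^\perp:V_i)+(t_i)\subset T^{[i]}.\]
Then $\dim T^{[i]}/J_i\geq\rk(F_i)$. In particular $V_i\neq0$, and so $t_i\neq0$. Since $\XX$ is finite, we also have, for all $P\in\XX$ and all $i$,
\begin{equation}\label{general}
t(P)=0\ \text{ or }\ t_i(P)=0\quad\Longrightarrow\quad V_i\text{ vanishes at }P.
\end{equation}

\begin{proposition}\label{counting}
With this notation:
\begin{enumerate}
\item $\rk(F)=\sum\rk(F_i)$, and $t$ vanishes at no point of $\XX$;
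\item $U_iU_j\subset I_\XX+(t)$ for $i\neq j$;
\item if $w\in U_i$ and $t_iw\in I_\XX$, then $w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\YY=\{P\in\XX:t(P)\neq0\}$, and let $\pi_i:T\to T^{[i]}$ set the variables of the other blocks equal to zero. If $g\in I_\YY$ and $z\in V_i$, then $gz\in I_\XX$ by \eqref{general}, so $0=gz\circ F=\pi_i(g)z\circ F_i$. Hence $\pi_i(I_\YY)\subset J_i$. As $\pi_i(t)=t_i$, the $\pi_i$ induce a graded linear map
\[\pi:\ T/(I_\YY+(t))\longrightarrow\bigoplus_{i=1}^sT^{[i]}/J_i.\]

In positive degree $\pi$ is onto, since it sends $g_1+\ldots+g_s$ to $(g_1,\ldots,g_s)$. In degree zero it is the diagonal $\CC\to\CC^s$. So its cokernel has dimension $s-1$.

The kernel of $\pi$ contains the classes of $t_1,\ldots,t_s$. A linear combination of the $t_i$ which vanishes on $\YY$ vanishes on $\XX$ by \eqref{general}, and so it lies in $(F^\perp)_1=0$. Thus the only relation among these classes is that their sum is zero, and they span a space of dimension $s-1$. By \eqref{points},
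\begin{equation}\label{count}
|\XX|\geq|\YY|=\dim\ker\pi-(s-1)+\sum_i\dim T^{[i]}/J_i\geq\sum_i\rk(F_i)\geq\rk(F)=|\XX|.
\end{equation}
Equality holds throughout. This proves (1), and it shows that $\ker\pi$ is spanned by the classes of $t_1,\ldots,t_s$.

In particular $\pi$ is injective in degree two. Since $\pi$ kills $U_iU_j$ for $i\neq j$, we get (2).

Let $w$ be as in (3). By \eqref{general}, $wV_i\subset I_\XX\subset F^\perp$, so $w\in J_i$ and $\pi(w)=0$. As $(I_\XX)_1=0$, it follows that $w\in\langle t_1,\ldots,t_s\rangle\cap U_i=\langle t_i\rangle$. Then $w^2$ is a multiple of $t_iw$, so $w$ vanishes on $\XX$, and $w=0$.
\end{proof}

\begin{theorem}\label{splitting}
Let $F=F_1+\ldots+F_s$ be a sum of $1$-computable forms of degree $d\geq3$ in disjoint sets of variables. Then $\rk(F)=\sum\rk(F_i)$, and the minimal Waring decompositions of $F$ are exactly the sums of minimal Waring decompositions of the $F_i$.
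\end{theorem}

\begin{proof}
We keep the notation above and write $\equiv$ for congruence modulo $I_\XX$. By Proposition \ref{counting}(1), we may cancel $t$ in congruences.

For every $i$ and every $w\in T_1$ there is a unique $\mu_i(w)\in T_1$ such that
\[t_iw\equiv t\,\mu_i(w).\]
Indeed, existence follows from Proposition \ref{counting}(2), directly for $w\in U_j$ with $j\neq i$, and by writing $t_iw=tw-\sum_{j\neq i}t_jw$ for $w\in U_i$. Uniqueness holds because $(I_\XX)_1=0$. For all $v,w\in T_1$ we have
\begin{equation}\label{symmetry}
\mu_i(v)\,w\equiv v\,\mu_i(w),
\end{equation}
since both sides become $t_ivw$ after multiplication by $t$.

\medskip
\emph{Claim.} $\mu_i(U_j)\subset U_j$ for all $i$ and $j$.
\medskip

Let $v\in U_j$, let $k\neq j$, and let $v'$ be the component of $\mu_i(v)$ in $U_k$. For $u,w\in U_k$ we have $uv\in F^\perp$, so \eqref{symmetry} gives
\[uw\circ(v'\circ F_k)=uw\mu_i(v)\circ F=uv\mu_i(w)\circ F=0.\]
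Thus all second derivatives of $v'\circ F_k\in S^{[k]}_{d-1}$ vanish. Since $d-1\geq2$, we get $v'\circ F_k=0$, and hence $v'=0$. This proves the Claim.

\medskip
Now let $i\neq j$. By definition $\mu_i(t_j)=\mu_j(t_i)$, and by the Claim this element lies in $U_j\cap U_i=0$. For $v\in U_j$, formula \eqref{symmetry} then gives $t_j\mu_i(v)\equiv0$. As $\mu_i(v)\in U_j$, Proposition \ref{counting}(3) yields $\mu_i(v)=0$. In other words,
\[t_iU_j\subset I_\XX\qquad\text{for }i\neq j.\]
At each point $P\in\XX$ some $t_i$ is nonzero, because $t(P)\neq0$. All the $U_j$ with $j\neq i$ then vanish at $P$, that is, $P\in\PP(S_1^{[i]})$.

So each linear form in a minimal decomposition of $F$ belongs to a single block. The terms in the $i$-th block add up to $F_i$, and there are exactly $\rk(F_i)$ of them because $\rk(F)=\sum\rk(F_i)$. The same equality shows that any sum of minimal decompositions of the $F_i$ is minimal.
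\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The summands are $1$-computable by Propositions \ref{monomials}, \ref{binary} and \ref{reducible}, so Theorem \ref{splitting} applies.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 4.6]{CCO} allows $b=2$ in types (3) and (4), although its proof uses \cite[Lemma 4.5]{CCO}, which is stated for $b>2$. The argument above includes $b=2$.
\end{remark}

\section{More results and open problems}\label{more}

Following \cite{CCCGW}, call a nonzero form $F$ \emph{$e$-computable} if there is a subspace $V\subset T_e$ such that $(F^\perp:V)+(t)$ has colength at least $e\cdot\rk(F)$ for general $t\in V$. For $e\geq2$ the dimension count alone gives the splitting.

\begin{proposition}
Theorem \ref{splitting} also holds if all the $F_i$ are $e$-computable for the same $e\geq2$.
\end{proposition}

\begin{proof}
Choose $\XX$, $t_i$ and $t$ as before. The colength of $J_i$ is at least two, so $e<d$ and $t_i\circ F_i\neq0$. Hence the $t_i$ are linearly independent modulo $F^\perp$. The right side of \eqref{points} is now $e|\YY|$, and the argument leading to \eqref{count} applies with all cardinalities and ranks multiplied by $e$. It gives the additivity of the rank, the equality $\YY=\XX$, and $\ker\pi=\langle t_1,\ldots,t_s\rangle$.

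Let $q\in U_iU_j$ with $i\neq j$, so that $\pi(q)=0$. If $e>2$, then $q\in I_\XX$ for degree reasons. If $e=2$, then $q$ is congruent modulo $I_\XX$ to a linear combination of $t_1,\ldots,t_s$, and this combination is zero because $q\in F^\perp$. In both cases $U_iU_j\subset I_\XX$, so every point of $\XX$ belongs to a single block, and we conclude as before.
\end{proof}

\subsection{An open problem}
The count requires the forms $t_i$ to have a common degree. We do not know whether the splitting holds when each $F_i$ is $e_i$-computable and the $e_i$ differ. The same difficulty is noted in \cite{CCCGW} for the additivity of the rank.

\end{document}
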